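\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremintr}{Theorem}
\renewcommand{\thetheoremintr}{\Alph{theoremintr}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
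\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Witt}{\mathbf{W}}
\newcommand{\GW}{\mathbf{GW}}
\newcommand{\MSL}{\mathbf{MSL}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\MSU}{\mathbf{MSU}}
\newcommand{\MSO}{\mathbf{MSO}}
\newcommand{\MU}{\mathbf{MU}}
\newcommand{\OSL}{\Omega^{\mathrm{SL}}}
\newcommand{\OSU}{\Omega^{\mathrm{SU}}}
\newcommand{\OU}{\Omega^{\mathrm{U}}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\etatop}{\eta_{\mathrm{top}}}

\begin{document}

\title{Calabi--Yau varieties generate special linear algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic zero. We prove that the geometric diagonal $\pi_{2*,*}\MSL$ over $F$ is generated by smooth projective Calabi--Yau varieties, with no prime inverted. In particular, such varieties generate the even-dimensional special unitary bordism groups. The new generators are built from Quot schemes and are detected by their real points. As applications, we show that every $\mathrm{SU}$-bordism class of odd complex dimension contains a possibly disconnected Calabi--Yau variety, and that differences of birational Calabi--Yau varieties generate the kernel of the elliptic genus on $\mathrm{SU}$-bordism modulo torsion.
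\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In topology, transversality shows that every homotopy class of a Thom spectrum comes from a closed manifold. No such argument produces smooth projective varieties from homotopy classes of a motivic Thom spectrum. For algebraic cobordism $\MGL$ in characteristic zero the conclusion holds nevertheless. Indeed, $\pi_{2*,*}\MGL$ is the complex cobordism ring by the Hopkins--Morel--Hoyois theorem \cite{Hoy15}, and that ring is generated by Milnor hypersurfaces.

For the special linear cobordism spectrum $\MSL$ of Panin and Walter \cite{PW}, the natural cycles are smooth projective varieties with a trivialized canonical bundle. Whether they generate $\pi_{2*,*}\MSL$ is already a question over $\CC$, where this ring is $\pi_{2*}\MSU$. Limonchenko, L\"u and Panov \cite{LLP} proved that Calabi--Yau manifolds generate $\pi_*\MSU[1/2]$. Zolotarev \cite{Zol} described $\pi_{2*,*}\MSL$ as a fiber product of $\pi_{2*}\MSU$ and a polynomial algebra over the Witt ring. He also showed, over infinite fields of characteristic not $2$, that Calabi--Yau varieties generate the first factor once $2$ and the exponential characteristic are inverted. This leaves the prime $2$ and the Witt-theoretic factor. Anticanonical hypersurfaces, which are the varieties used in \cite{LLP}, cannot fill the gap, since their $\mathrm{SU}$-bordism classes are killed by the Hopf element. Our main result, proved in Section~\ref{sec:gen}, settles the question in characteristic zero.

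\begin{theoremintr}\label{thmA}
Suppose that $F$ is a field of characteristic zero. For every $n$, the abelian group $\pi_{2n,n}\MSL$ over $F$ is generated by the classes of $n$-dimensional Calabi--Yau varieties over $F$. The group $\pi_{2n}\MSU$ is generated by the complex points of Calabi--Yau varieties defined over $\QQ$.
\end{theoremintr}

Our method is the one by which Nandy, R\"ondigs and Zolotarev \cite{NRZ} compute the slices of $\MSL$, and which goes back to \cite{CF,Zol}. One passes to the cofiber of $\eta$, whose coefficients form the Conner--Floyd complex. The boundaries of this complex are governed by $\MGL$, and its homology by the $\eta$-periodic theory. In our problem, the boundaries are represented by anticanonical hypersurfaces. Generators of the homology can be recognized from one Pontryagin number of the real locus; this is an integral counterpart of the rational use of real realization in \cite[\S7]{NRZ}. Section~\ref{sec:real} establishes this criterion. Section~\ref{sec:quot} constructs varieties that satisfy it, as triple covers of zero loci in Quot schemes of length two quotients.

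Milnor proved that every complex cobordism class of positive dimension contains a possibly disconnected smooth projective variety. Chernykh, Limonchenko and Panov \cite[Introduction]{CLP} ask which $\mathrm{SU}$-bordism classes contain Calabi--Yau manifolds. They note that this set is not closed under negation, and they represent generators of both signs in complex dimensions $3$ and $4$. In Section~\ref{sec:milnor} we prove the following.

\begin{theoremintr}\label{thmB}
Let $\alpha\in\pi_{2n}\MSU$. The classes $\alpha$ and $-\alpha$ both contain a possibly disconnected complex Calabi--Yau variety if and only if all Pontryagin numbers of $\alpha$ vanish. In particular:
\begin{enumerate}
\item if $n$ is odd, then every class contains such a variety;
\item if $n$ is even, then whether a class contains one depends only on its Pontryagin numbers.
\end{enumerate}
\end{theoremintr}

The last section concerns relations. Totaro \cite{Tot} showed that flops generate the kernel of the complex elliptic genus $\Ell$ on $\pi_*\MU\otimes\QQ$ and on $\pi_*\MSU[1/2]$. The manifolds in the first statement need not be Calabi--Yau, and those in the second need not be algebraic. Versions away from $2$ for $\MSL$ and for $c_1$-spherical cobordism appear in \cite{LYZ} and \cite{Bak}, and Bauer and Yamashita \cite[\S8]{BY} raise the problem of an integral version. We obtain an integral statement in which both the generators and the relations are Calabi--Yau.

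\begin{theoremintr}\label{thmC}
Let $S\subset\pi_*\MU$ be the image of $\pi_*\MSU$. The kernel of $\Ell$ on $S$ is generated as an abelian group by the differences $[X]-[X']$ of birational complex Calabi--Yau varieties.
\end{theoremintr}

Thus a linear combination of Chern numbers, taken integrally or modulo any integer, is a birational invariant of Calabi--Yau varieties exactly when its restriction to $S$ factors through the elliptic genus.

We do not treat positive characteristic, because we apply Bertini's theorem to globally generated bundles. Nor do we determine which Pontryagin numbers occur in Theorem~\ref{thmB}(2).

\subsection*{Notation and terminology}
Varieties have pure dimension and may be disconnected or empty. Two varieties are \emph{birational} if they have isomorphic dense open subsets. A \emph{Calabi--Yau variety} is a smooth projective variety $X$ together with a trivialization of $\omega_X$. The projective bundle $\PP(E)$ parametrizes lines in $E$. We write $s_n$ for the $n$-th power sum of the Chern roots and for the associated Chern number. We put $m_n=p$ if $n+1$ is a power of a prime $p$, and $m_n=1$ otherwise. The following rings are graded by complex dimension.

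\smallskip
\begin{tabular}{p{4cm}|l}
$\OU_n=\pi_{2n}\MU$ & complex cobordism \\
$\OSU_n=\pi_{2n}\MSU$ & special unitary cobordism \\
$\W_n\subset\OU_n$ & $c_1$-spherical cobordism \\
$\OSL_n(F)=\pi_{2n,n}\MSL$ & geometric diagonal of $\MSL$ over $F$
\end{tabular}
\smallskip

The Witt ring, the Grothendieck--Witt ring and the fundamental ideal are $\Witt(F)$, $\GW(F)$ and $\mathbf{I}(F)$. The motivic and topological Hopf elements are $\eta$ and $\etatop$.

\section{Cobordism rings and Conner--Floyd homology}

We collect the known results on $\OSU$ and $\OSL(F)$ that we need, and describe the classes obtained from anticanonical divisors.

\subsection{The Conner--Floyd complex}
The subgroup $\W_n\subset\OU_n$ consists of the classes on which every Chern number with a factor $c_1^2$ vanishes. Taking a submanifold dual to $c_1$ defines a homomorphism $\partial\colon\OU_{n+1}\to\OSU_n$. We use the same symbol for its composite with $\OSU_n\to\W_n$. This makes $\W$ a chain complex, with cycles $Z_n$, boundaries $B_n$ and homology $H_n(\W)$. The next theorem is due to Conner--Floyd, Novikov, Wall and Stong; see \cite{CF,Sto} and \cite[Introduction and \S\S5--7]{CLP}.

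\begin{theorem}\label{thm:CF}
\begin{enumerate}
\item Under the product $\alpha*\beta=\alpha\beta+2([\PP^1]^2-[\PP^2])\,\partial\alpha\,\partial\beta$, the group $\W$ is a polynomial ring $\Z[x_1,x_3,x_4,\dots]$, and
\[\partial(\alpha*\beta)=\alpha*\partial\beta+\partial\alpha*\beta-x_1*\partial\alpha*\partial\beta.\]
Here $x_1=[\PP^1]$ and $\partial x_1=2$. Moreover $\partial x_{2k}=x_{2k-1}$ for $k\geq2$, and $s_n(x_n)=\pm m_nm_{n-1}$ for $n\geq3$.
\item The ring $H_*(\W)$ is a polynomial $\FF_2$-algebra with one generator in degree $2$ and one in each degree $4k$, $k\geq2$.
\item The kernel of $\OSU_n\to\W_n$ is the torsion subgroup, which is zero for even $n$. The image $S_n$ is $Z_n$ if $4$ divides $n$, and $B_n$ otherwise.
\item The annihilator of $\etatop$ in $\OSU_n$ is $\partial\W_{n+1}$.
\item We have $\OSU\otimes\QQ=\QQ[y_2,y_3,\dots]$ with $s_n(y_n)\neq0$. For $k\geq2$ one may take $y_{2k-1}=x_{2k-1}$ and $y_{2k}=\partial(x_1*x_{2k})=2x_{2k}-x_1*x_{2k-1}$.
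\end{enumerate}
\end{theorem}

If $\alpha$ is a cycle, then $\alpha*\beta=\alpha\beta$ and $\partial(\alpha\beta)=\alpha\,\partial\beta$. For $n\geq3$, the number $s_n$ vanishes on $*$-decomposable elements. The formula for $\partial$ shows that the elements
\begin{equation}\label{eq:cycles}
x_1^{*2}\quad\text{and}\quad x_{2k}^{*2}-x_1*x_{2k-1}*x_{2k}\quad(k\geq2)
\end{equation}
are cycles. By (3) and (4), the quotient of $\OSU$ by the annihilator of $\etatop$ is $H_{4*}(\W)$ in degrees divisible by $4$.

\subsection{The geometric diagonal}
The following is \cite[Theorem D]{Zol}. It builds on the computation of $\MSL[\eta^{-1}]$ by Bachmann and Hopkins \cite[Corollary 1.3]{BH}.

\begin{theorem}\label{thm:Zol}
Let $F$ have characteristic zero. There are surjective ring homomorphisms
\[r\colon\OSL(F)\to\OSU,\qquad w\colon\OSL(F)\to\Witt(F)[u_4,u_8,\dots],\qquad\deg u_{4k}=4k,\]
which induce an isomorphism of $\GW(F)$-algebras
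\[\OSL(F)\cong\OSU\times_{\FF_2[u_4,u_8,\dots]}\Witt(F)[u_4,u_8,\dots].\]
The kernel of $w$ is the annihilator of $\eta$. The two maps to $\FF_2[u_4,u_8,\dots]$ are the quotients by the annihilator of $\etatop$ and by $\mathbf{I}(F)$. The ring $\GW(F)$ acts on $\OSU$ through the rank, and $r$ is Betti realization for $F=\CC$.
\end{theorem}

The map $r$ is compatible with field extensions by its construction. The result of \cite{BH} holds for homotopy sheaves, so we may choose the $u_{4k}$ over $\QQ$ and use them for every $F$. We identify $\FF_2[u_4,u_8,\dots]$ with $H_{4*}(\W)$.

\subsection{Classes of Calabi--Yau varieties}
For a smooth projective variety $X$, the Thom spectrum of $-T_X$ is dual to $X_+$. If $X$ is Calabi--Yau of dimension $n$, the dual of $X_+\to S^0$ followed by the Thom class defines $[X]\in\OSL_n(F)$; see \cite{LYZ} and \cite[\S7]{Zol}. This construction respects disjoint unions, products and field extensions. The point with trivialization $c\in F^\times$ has class $\langle c\rangle$. Hence these classes span a $\GW(F)$-subalgebra
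\[\CY(F)\subset\OSL(F).\]

The complex and real Betti realizations of $\MSL$ are $\MSU$ and $\MSO$; see \cite[\S1.1]{Zol} and \cite[\S7]{NRZ}. The duality above is given by collapsing onto the diagonal \cite[\S3]{Hoy14}, and both realizations preserve this collapse map. So for $X$ defined over $\QQ$ they send $[X]$ to the bordism classes of $X(\CC)$ and $X(\RR)$. Here $X(\RR)$ is oriented by the volume form.

\begin{lemma}\label{lem:boundaries}
The group $\partial\OU_{n+1}\subset\OSU_n$ is generated by smooth anticanonical divisors in Fano varieties over $\QQ$. For $n\geq1$ these divisors are geometrically connected, and for even $n$ they have even Todd genus.
\end{lemma}

\begin{proof}
The group $\OU_{n+1}$ is generated by products $Y$ of projective spaces and Milnor hypersurfaces. These are defined over $\QQ$ and have very ample anticanonical bundle. A general anticanonical divisor $X\subset Y$ is Calabi--Yau and represents $\partial[Y]$. Being ample, it is geometrically connected if $n\geq1$. For even $n$, Serre duality gives $\chi(\OO_X)=\chi(\OO_Y)-\chi(\omega_Y)=2\chi(\OO_Y)$.
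\end{proof}

\section{Real points and indecomposable classes}\label{sec:real}

We now relate the polynomial generators $u_{4k}$ to a Pontryagin number of the real locus. We then show how to make a canonical bundle trivial without changing this number.

\begin{notation}
Let $\sigma_k$ be the $k$-th power sum of the Pontryagin roots. On the real bundle underlying a complex bundle it equals $s_{2k}$. For $\alpha\in\OSL_{4k}(\QQ)$, let $\sigma_k(\alpha)\in\Z$ be the corresponding Pontryagin number of the real realization. Let $\lambda_k(\alpha)\in\Witt(\QQ)$ be the coefficient of $u_{4k}$ in $w(\alpha)$, and let $\sgn\colon\Witt(\QQ)\to\Z$ be the signature.
\end{notation}

\begin{lemma}\label{lem:ck}
For every $k\geq1$ there is an integer $d_k$, divisible by $m_{2k}m_{2k-1}$, such that
\[\sigma_k(\alpha)=d_k\cdot\sgn\lambda_k(\alpha)\quad\text{for all }\alpha\in\OSL_{4k}(\QQ).\]
\end{lemma}

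\begin{proof}
Real realization sends $\eta$ to $\pm2$ and induces the signature on $\GW(\QQ)$. Hence $\sigma_k$ factors through $w$ and is linear with respect to the signature. It also vanishes on decomposable elements. So the formula holds with $d_k=\sigma_k(\alpha)$ for a lift $\alpha$ of $u_{4k}$.

The odd number $m_{2k}$ divides $\sigma_k$ on every closed oriented $4k$-manifold \cite[Chapter IX]{Sto}. The number $m_{2k-1}$ is $2$ if $k$ is a power of $2$, and $1$ otherwise. It remains to show that $\sigma_k(\alpha)$ is even when $k$ is a power of $2$.

In that case $\sigma_k\equiv p_1^k\equiv w_2^{2k}$ modulo $2$. By \cite{Hoy15}, the image of $\alpha$ in $\pi_{8k,4k}\MGL$ is an integral combination of products of projective spaces and Milnor hypersurfaces. For these varieties, the Stiefel--Whitney numbers of the real locus are the Chern numbers modulo $2$. Hence $\sigma_k(\alpha)\equiv c_2^{2k}[r(\alpha)]$.

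Let $\beta,\gamma\in\W$ have positive degrees with sum $4k$. Since $2k\geq2$ is a power of $2$, we get
\[c_2^{2k}[\beta*\gamma]\equiv c_2^{2k}[\beta\gamma]\equiv c_1^{2k}[\beta]\,c_1^{2k}[\gamma]=0\pmod 2.\]
Modulo $2$, the operator $\partial$ preserves decomposable elements, while $\partial x_{4k}=x_{4k-1}$. So the coefficient of $x_{4k}$ in the cycle $r(\alpha)$ is even. It follows that $c_2^{2k}[r(\alpha)]$ is even.
\end{proof}

An isomorphism $\omega_Y^{-1}\cong L^2$ on a smooth variety $Y$ over $\QQ$ orients $Y(\RR)$, because the square of a real line bundle is canonically oriented.

\begin{lemma}\label{lem:triple}
Let $Y$ be smooth and projective over $\QQ$, with an isomorphism $\omega_Y^{-1}\cong L^2$. Let $f\in H^0(Y,L^3)$ have a smooth divisor of zeros. Then the hypersurface $X=\{y^3=f\}$ in the total space of $L$ is Calabi--Yau, and $X(\RR)$ has the same Pontryagin numbers as $Y(\RR)$.
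\end{lemma}

\begin{proof}
The variety $X$ is smooth, and $\pi\colon X\to Y$ is finite. Let $\theta$ be the nowhere vanishing section of $\omega_Y\otimes L^2$. The ramification divisor is $2\{y=0\}$, so $\pi^*\theta/y^2$ trivializes $\omega_X$. Real cube roots are unique and real squares are nonnegative. Hence $X(\RR)\to Y(\RR)$ is an orientation preserving homeomorphism. In $K$-theory we have $T_X=\pi^*(T_Y+L-L^3)$, and real line bundles have trivial rational Pontryagin classes. The claim follows.
\end{proof}

\section{Calabi--Yau varieties from Quot schemes}\label{sec:quot}

In each dimension $4k\geq8$ we construct a Calabi--Yau variety for which $\sigma_k$ has the least $2$-adic valuation allowed by Lemma~\ref{lem:ck}. It comes with a birational partner, which is needed in Section~\ref{sec:bir}. Throughout this section we work over $\QQ$.

\subsection{The construction}
Fix an odd integer $a\geq3$ and an even integer $b\geq2$, and write $a+b=2k+1$. Let
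\[M=\Gr_2(\QQ^{a+2})\times\Gr_2(\QQ^{b+2}),\]
and let $E$ and $V$ be the tautological subbundles of the two factors. On the $\PP^1$-bundle $C=\PP(E)$ consider the rank two bundles
\[\cA_+=V,\qquad\cB_+=\OO(1)\oplus\OO(2),\qquad\cA_-=\cB_+^\vee,\qquad\cB_-=\cA_+^\vee.\]
For both signs, $\sHom(\cA_\pm,\cB_\pm)=V^\vee(1)\oplus V^\vee(2)$. We omit the sign when it plays no role.

Let $Q\to M$ be the relative Quot scheme of length two quotients of $\cB$ on $C/M$. It is a Zariski locally trivial bundle whose fiber is a smooth projective rational fourfold. On $\pr\colon C\times_MQ\to Q$ there is a universal sequence
\[0\to\cK\to\cB\to\cQ\to0,\]
and $T_{Q/M}=\pr_*\sHom(\cK,\cQ)$. The determinant of $\cK\to\cB$ vanishes on a relative divisor $\cD$ of degree two, and $\cQ$ is an $\OO_\cD$-module. Consider the rank six bundle
\[\cF=\pr_*\sHom(\cA,\cQ)\oplus\pr_*(\OO(2)|_\cD).\]
Every element $(\varphi,q)$ of the vector space $\Gamma=\Hom(\cA,\cB)\oplus H^0(C,\OO(2))$ defines a section of $\cF$.

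\begin{definition}
For a general $(\varphi,q)\in\Gamma$, let $Y_\pm\subset Q_\pm$ be the zero scheme of this section. Let $L=(\det E^\vee)^{(a-3)/2}\otimes(\det V^\vee)^{b/2}$, a globally generated line bundle on $M$.
\end{definition}

\begin{lemma}\label{lem:smooth}
The varieties $Y_\pm$ are smooth of dimension $4k$. On $Q$ we have $\det T_Q\otimes(\det\cF)^{-1}\cong L^2$, and hence $\omega_{Y_\pm}^{-1}\cong L^2$.
\end{lemma}

\begin{proof}
The bundles $E^\vee$ and $V^\vee$ are globally generated. For $d\geq1$, the sections of $\OO_{\PP^1}(d)$ surject onto the sections over any divisor of degree two. So for every such divisor $D$ in a fiber of $C\to M$, the map
\begin{equation}\label{eq:surj}
\Gamma\to\Hom(\cA|_D,\cB|_D)\oplus H^0(\OO(2)|_D)
\end{equation}
is surjective. Thus $\Gamma$ generates $\cF$. By Bertini's theorem, $Y$ is smooth of dimension $2(a+b)+4-6=4k$.

Put $\varepsilon=c_1(E^\vee)$, $\nu=c_1(V^\vee)$ and $\xi=c_1(\OO(1))$. Then $\pr_*\xi=1$ and $\pr_*\xi^2=\varepsilon$. Write $[\cD]=2\xi+h$ with $h\in\Pic Q$. Since $c_1(\cB)-c_1(\cA)=3\xi+\nu$, the rank zero class $\cK^\vee-\cA^\vee$ has first Chern class $h-\xi-\nu$. The Chern character of $\cQ$ has leading term $[\cD]$. The Grothendieck--Riemann--Roch theorem therefore gives
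\[c_1(T_{Q/M})-c_1(\pr_*\sHom(\cA,\cQ))=\pr_*\bigl((h-\xi-\nu)(2\xi+h)\bigr)=h-2\varepsilon-2\nu.\]
The second summand of $\cF$ is $\mathrm{Sym}^2E^\vee/\OO(-h)$, with first Chern class $3\varepsilon+h$. Finally, $c_1(T_M)=(a+2)\varepsilon+(b+2)\nu$. Altogether,
\[c_1(T_Q)-c_1(\cF)=(a-3)\varepsilon+b\nu=2c_1(L)\]
in $\Pic(Q)\otimes\QQ$. As $Q$ is smooth, projective and rational, $\Pic Q$ is torsion free.
\end{proof}

\begin{lemma}\label{lem:birational}
The varieties $Y_+$ and $Y_-$ are birational over $M$.
\end{lemma}

\begin{proof}
For a geometric point of $Q$, write $K\subset\cB$ for the kernel and $D$ for the divisor, both on the relevant fiber of $C$. Let $U\subset Y$ be the open set where $\varphi$ is nonzero at every point of $D$.

We first show that $U$ is dense. Fix a point of $Q$ and a point $x\in D$. The subsheaf $K\cap\mathfrak m_x\cB$ has colength three unless $K=\mathfrak m_x\cB$, and this exception occurs in codimension three in $Q$. Now require that the section of $\cF$ vanish at the given point and that $\varphi(x)=0$. By \eqref{eq:surj}, this imposes eight independent linear conditions on $\Gamma$, or six in the exceptional case. So for general $(\varphi,q)$ the set $Y\setminus U$ has dimension at most $\dim Q-8=4k-2$.

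If $\varphi$ is nonzero at every point of $D$, then the cokernel of $\varphi|_D$ is isomorphic to $\OO_D/(\det\varphi)$. It has a quotient of length two exactly when $\det\varphi$ vanishes on $D$, and that quotient is then unique. Hence $U_+$ and $U_-$ both map bijectively onto the same locally closed subset of the relative Hilbert scheme of $C/M$, namely
\[\{D\mid q|_D=0,\ (\det\varphi)|_D=0,\ \varphi(x)\neq0\text{ for all }x\in D\}.\]
In characteristic zero, a morphism of varieties that is bijective on geometric points is birational.
\end{proof}

\subsection{Pontryagin numbers of the real locus}
We orient $Y_\pm(\RR)$ by the isomorphism of Lemma~\ref{lem:smooth}.

\begin{proposition}\label{prop:numbers}
Put $n=2k$. Then
\begin{align*}
\pm\sigma_k(Y_-(\RR))&=(2^a+1)\binom{n+1}{a}+(2^{a-1}+2)\binom{n+1}{a-1},\\
\pm\sigma_k(Y_+(\RR))&=2(2^{a+1}-1)\left(\binom nb-\binom n{b-2}\right).
\end{align*}
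\end{proposition}

\begin{proof}
Let $\widetilde M\to M(\RR)$ be the fourfold covering given by orientations of $E$ and $V$. It is a product of two complex quadrics, of dimensions $a$ and $b$. So it is connected and orientable, and the Euler classes $e,v$ of $E,V$ satisfy $\int e^av^b=\pm4$. All other monomials in $e,v$ of this degree vanish. Since $a,b<2k$, the class $\sigma_k(T_{\widetilde M})$ is zero.

Let $\widetilde Q\to\widetilde M$ be the pullback of $Q(\RR)$. It has structure group $T=\mathrm{SO}(2)^2$, and its fiber $\Phi$ is the real locus of a Quot scheme on $\PP^1$. The bundle $\cF$ comes from a $T$-equivariant bundle on $\Phi$. Lemma~\ref{lem:smooth} identifies the orientation sheaves of $\cF$ and $\widetilde Q$. With the twisted Euler class $\mathrm{eu}(\cF)$, we obtain
\[4\,\sigma_k(Y(\RR))=\pm\int_{\widetilde Q}\sigma_k(T_{Q/M}-\cF)\,\mathrm{eu}(\cF).\]
We integrate along $\Phi$ by the localization formula \cite{AB}, applied to the orientation covering.

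The only real divisor of degree two on $\PP^1$ that is invariant under rotations is $\{i,-i\}$. So all fixed points lie in the open set $\Phi^\circ$ of quotients supported at two conjugate non-real points. A point of $\Phi^\circ$ is a point $z$ of the upper half-plane together with a one-dimensional quotient $\ell$ of the complex vector space $\cB_z$. The fiber of $\cF$ there is $\Hom(\cA_z,\ell)\oplus\OO(2)_z$. Thus $\Phi^\circ$ is a connected complex manifold, and $\cF$ is a complex bundle on it. Up to one overall sign, we may therefore use the complex orientations at all fixed points.

Choose the sign of $e$ so that $\OO(1)_i$ has weight $e$. Let $t,t'$ be the weights of $\cA_i$, and $u,u'$ those of $\cB_i$. They are
\[\{t,t'\}=\{v,-v\},\ \{u,u'\}=\{e,2e\}\ \text{ for }Y_+,\qquad\{t,t'\}=\{-e,-2e\},\ \{u,u'\}=\{v,-v\}\ \text{ for }Y_-.\]
Since $u\neq u'$, there are two fixed points. At the one where $\ell$ has weight $u$, the tangent weights are $2e$ and $u-u'$, and the weights of $\cF$ are $u-t$, $u-t'$ and $2e$. The two weights $2e$ cancel. Hence $\pm\sigma_k(Y(\RR))$ is the coefficient of $e^av^b$ in
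\[P=\sum\bigl((u-u')^n-(u-t)^n-(u-t')^n\bigr)\frac{(u-t)(u-t')}{u-u'},\]
where the sum runs over the two orderings of $u,u'$.

For $Y_-$ we have $P=(g(v)-g(-v))/2v$, with
\[g(v)=(2v)^n(v+e)(v+2e)-(v+e)^{n+1}(v+2e)-(v+2e)^{n+1}(v+e).\]
As $b$ is even, we need the coefficient of $e^av^{b+1}$ in $g$. The first summand does not contribute, because $a\geq3$. The other two give the first formula.

For $Y_+$ we have $P=3e^{n+1}-(g(2e)-g(e))/e$, where now
\[g(u)=\bigl((u-v)^n+(u+v)^n\bigr)(u^2-v^2).\]
The coefficient of $u^{a+1}v^b$ in $g$ is $2\binom nb-2\binom n{b-2}$. This gives the second formula.
\end{proof}

\begin{corollary}\label{cor:pairs}
For every $k\geq2$ there are birational Calabi--Yau varieties $X_k^-$ and $X_k^+$ of dimension $4k$ over $\QQ$ such that $\sgn\lambda_k[X_k^-]$ is odd. If $k\geq3$, then $\sgn\lambda_k[X_k^+]$ is even.
\end{corollary}

\begin{proof}
Let $a-1$ be the largest power of $2$ that is a proper divisor of $n=2k$, and put $b=n+1-a$. Then $a\geq3$ is odd and $b\geq2$ is even. A general $f\in H^0(M,L^3)$ cuts out smooth divisors on both $Y_+$ and $Y_-$. Let $X_k^\pm$ be the resulting triple covers. They are birational by Lemma~\ref{lem:birational}. By Lemma~\ref{lem:triple} they are Calabi--Yau, and $\sigma_k[X_k^\pm]$ is given by Proposition~\ref{prop:numbers}.

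Suppose that $k$ is not a power of $2$. Then $\binom{n+1}a$ is odd by Lucas' theorem. So $\sigma_k[X_k^-]$ is odd and $\sigma_k[X_k^+]$ is even, and the claim follows from Lemma~\ref{lem:ck}.

Suppose that $k$ is a power of $2$. Then $a=k+1$, $b=k$ and $(1+x)^n\equiv1+2x^k+x^n$ modulo $4$. Hence $\sigma_k[X_k^-]\equiv2$ modulo $4$, and $\sigma_k[X_k^+]\equiv0$ modulo $4$ if $k\geq4$. Since $d_k$ is even, the claim again follows from Lemma~\ref{lem:ck}.
\end{proof}

\begin{remark}
In dimension $8$ both numbers in Proposition~\ref{prop:numbers} equal $150$. In dimension $12$, with $a=3$, they are $441$ and $0$.
\end{remark}

\section{Generators of the geometric diagonal}\label{sec:gen}

We combine the varieties of Section~\ref{sec:quot} with Weil restrictions, which take care of the odd primes.

\begin{proposition}\label{prop:unit}
For every $k\geq1$ there is a class $\alpha_k\in\CY_{4k}(\QQ)$ such that $\lambda_k(\alpha_k)$ is a unit of $\Witt(\QQ)$.
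\end{proposition}

\begin{proof}
The kernel of the signature is the nilradical of $\Witt(\QQ)$. So it suffices to show that the subgroup $\sgn\lambda_k(\CY_{4k}(\QQ))\subset\Z$ contains a power of $2$ and an odd number.

Let $Z$ be a geometrically connected Calabi--Yau variety of dimension $2k$ over $\QQ$, and let $X$ be the Weil restriction of $Z_{\QQ(i)}$ to $\QQ$. Then $X_\CC\cong Z_\CC\times Z_\CC$. Since $\Pic X\to\Pic X_\CC$ is injective, $\omega_X$ is trivial. Moreover $X(\RR)=Z(\CC)$ is connected, so $\sigma_k[X]=\pm s_{2k}(Z)$. For $k\geq2$, the class $y_{2k}$ is a combination of such varieties $Z$ by Lemma~\ref{lem:boundaries}. Hence $\sigma_k$ takes the value $2m_{2k}m_{2k-1}$ on $\CY_{4k}(\QQ)$. For $k=1$, a quartic surface gives the value $48=8m_2m_1$. In both cases, Lemma~\ref{lem:ck} shows that the corresponding signature divides $8$.

For $k\geq2$, Corollary~\ref{cor:pairs} provides an odd signature. For $k=1$, take the Hilbert square $X$ of a smooth quartic surface. It is Calabi--Yau with $\chi(\OO_X)=3$ \cite{Bea}. By Lemma~\ref{lem:boundaries} and Theorem~\ref{thm:CF}(4), the class $r[X]$ is not killed by $\etatop$. By Theorem~\ref{thm:Zol}, the element $\lambda_1[X]$ has odd rank, and therefore odd signature.
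\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
After base change to $F$, the elements $w(\alpha_k)$ are polynomial generators of $\Witt(F)[u_4,u_8,\dots]$. So $w$ is surjective on the $\GW(F)$-subalgebra $\CY(F)$.

It follows that $r(\CY(F))$ surjects onto $\FF_2[u_4,u_8,\dots]$. It also contains the annihilator of $\etatop$, by Theorem~\ref{thm:CF}(4) and Lemma~\ref{lem:boundaries}. Thus $r(\CY(F))=\OSU$. For $F=\QQ$ this is the second assertion.

By Theorem~\ref{thm:Zol}, the map $w$ identifies $\ker r$ with $\mathbf{I}(F)[u_4,u_8,\dots]$. Regard $\mathbf{I}(F)$ as the ideal of rank zero elements of $\GW(F)$. Then $\mathbf{I}(F)\cdot\CY(F)$ lies in $\ker r$ and maps onto $\mathbf{I}(F)[u_4,u_8,\dots]$. Hence $\ker r\subset\CY(F)$, and $\CY(F)=\OSL(F)$.
\end{proof}

\section{Bordism classes that contain a Calabi--Yau variety}\label{sec:milnor}

From now on, varieties are complex. Let $\Sigma_n\subset\OSU_n$ be the monoid of classes that contain a Calabi--Yau variety. It generates $\OSU_n$ by Theorem~\ref{thmA}. As in Milnor's theorem, to get rid of formal differences we need both signs of $s_n$. We use the construction of Borcea \cite{Bor} and Voisin \cite{Voi}.

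\begin{lemma}\label{lem:signs}
For every $n\geq3$, the number $s_n$ takes both positive and negative values on $\Sigma_n$.
\end{lemma}

\begin{proof}
Let $Y=\PP^{n-2}$, and let $Y'$ be a smooth projective surface. Suppose that $D\in|-2K_Y|$ and $D'\in|-2K_{Y'}|$ are smooth. Let $\widetilde Y$ be the blow-up of $Y\times Y'$ along $D\times D'$, with exceptional divisor $E$. The strict transforms $D_1$ of $D\times Y'$ and $D_2$ of $Y\times D'$ are disjoint, and $D_1+D_2\in|-2K_{\widetilde Y}|$. So the associated double cover $X$ of $\widetilde Y$ is Calabi--Yau, and
\[s_n(X)=2s_n(\widetilde Y)+2(2^{-n}-1)(D_1^n+D_2^n).\]
The embedding of $\widetilde Y$ in $\PP(\OO(D)\oplus\OO(D'))$ gives the relation
\[T_{\widetilde Y}=T_{Y\times Y'}+\OO(D_1)+\OO(D_2)+\OO(E)-\OO(D)-\OO(D')-\OO\]
in $K$-theory. Hence $s_n(\widetilde Y)=D_1^n+D_2^n+E^n$.

Put $\kappa=(D^{n-2})(D'^2)$. The normal bundles of $D_1$ and $D_2$ are $\OO(D-D')$ and $\OO(D'-D)$. So $D_1^n=\binom{n-1}2\kappa$ and $D_2^n=(-1)^n(n-1)\kappa$. The Segre class of the normal bundle of the center gives $E^n=-\kappa$. Therefore
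\[s_n(X)=\kappa\left(2^{1-n}\left(\binom{n-1}2+(-1)^n(n-1)\right)-2\right).\]
The second factor is negative, and $\kappa$ has the sign of $K_{Y'}^2$. For $Y'=\PP^2$ we have $K_{Y'}^2=9$. For the other sign, choose four lines from each ruling of $\PP^1\times\PP^1$ and blow up their sixteen intersection points. The strict transforms of the eight lines form a smooth divisor $D'\in|-2K_{Y'}|$, and $K_{Y'}^2=-8$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $n$ is odd, then $\Sigma_n=\OSU_n$.
\end{proposition}

\begin{proof}
We argue by induction. For $n=1$ the group is finite, so a generating submonoid is the whole group. Let $n\geq3$, and let $\Delta\subset\OSU_n$ be spanned by the products $\alpha\beta$ with $\alpha$ of odd degree less than $n$. By Theorem~\ref{thmA} we may write $\beta=\beta'-\beta''$ with $\beta',\beta''\in\Sigma$. Then $\alpha\beta=\alpha\beta'+(-\alpha)\beta''$ lies in $\Sigma_n$ by induction. Hence $\Delta\subset\Sigma_n$.

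By Theorem~\ref{thm:CF}(5), the homomorphism $s_n\colon\OSU_n/\Delta\to\Z$ has finite kernel. Given $\gamma\in\Sigma_n$, Lemma~\ref{lem:signs} provides $j>0$ and $\gamma'\in\Sigma_n$ with $s_n(j\gamma+\gamma')=0$. Then a positive multiple of $j\gamma+\gamma'$ lies in $\Delta$, and so $-\gamma\in\Sigma_n$. Thus $\Sigma_n$ is a subgroup, and Theorem~\ref{thmA} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:pontryagin}
Let $n$ be even. If all Pontryagin numbers of $\alpha\in\OSU_n$ vanish, then $\alpha$ is a sum of products of two classes of odd degree.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CF}(3) we may compute in $\W$. The ideal $J=(x_3,x_5,x_7,\dots)$ is generated by cycles, so it is a subcomplex. The classes $y_2,y_4,y_6,\dots$ are polynomial generators of $\pi_*\MSO\otimes\QQ$, since $s_{2k}(y_{2k})\neq0$. So a nonzero multiple of $\alpha$ lies in $J$. As $\W/J=\Z[x_1,x_4,x_6,\dots]$ is torsion free, $\alpha\in J$.

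In $\W/J$ the elements $x_1^{*2},x_4,x_6,\dots$ are cycles, and $\partial x_1=2$. Hence
\[H_*(\W/J)=\FF_2[x_1^{*2},x_4,x_6,\dots],\]
which vanishes in odd degrees. The cycles \eqref{eq:cycles} have algebraically independent images in this ring. Comparing dimensions with Theorem~\ref{thm:CF}(2), we see that $H_*(\W)\to H_*(\W/J)$ is injective. The long exact sequence now gives $H_n(J)=0$. Thus
\[\alpha\in\partial J=\sum_{k\geq2}x_{2k-1}\cdot\partial\W,\]
and in each term both factors come from $\OSU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that the Pontryagin numbers of $\alpha$ vanish. For odd $n$, Proposition~\ref{prop:odd} gives $\pm\alpha\in\Sigma_n$. For even $n$, combine it with Lemma~\ref{lem:pontryagin}.

For the converse, let $X$ be a connected Calabi--Yau variety. By the Beauville--Bogomolov theorem \cite{Bea}, a finite \'etale cover of $X$ is a product of an abelian variety and simply connected manifolds with holonomy $\mathrm{SU}(j)$ or $\mathrm{Sp}(j)$. The simply connected factors of even dimension have positive Todd genus. Factors of odd dimension and abelian factors of positive dimension have zero Todd genus, and they vanish in $\pi_*\MSO\otimes\QQ$. Hence $\chi(\OO_X)\geq0$, and equality forces all Pontryagin numbers of $X$ to vanish. If $\pm\alpha\in\Sigma_n$, then the Todd genera of all components of the two representatives add up to zero. So each of them is zero, and the Pontryagin numbers of $\alpha$ vanish.

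Statements (1) and (2) follow, since $\Sigma_n$ is closed under addition.
\end{proof}

\begin{remark}
For every $n\geq3$, the monoid $s_n(\Sigma_n)\subset\Z$ is a group by Lemma~\ref{lem:signs}. It equals $s_n(\OSU_n)$ by Theorem~\ref{thmA}. So the minimal nonzero value of $|s_n|$ is attained, with either sign, by possibly disconnected Calabi--Yau varieties in all these dimensions.
\end{remark}

\section{Birational equivalence and the elliptic genus}\label{sec:bir}

Let $\Ell$ be the complex elliptic genus of Krichever and H\"ohn. We use two of its properties.
\begin{itemize}
\item The elements $\Ell(\PP^1)$, $\Ell(y_2)$, $\Ell(y_3)$ and $\Ell(y_4)$ are algebraically independent \cite[\S3]{Tot}.
\item Call two birational smooth projective varieties \emph{$K$-equivalent} if their canonical divisors have the same pullback to a common resolution. Such varieties have the same elliptic genus \cite{Wan}; see also \cite{BL}.
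\end{itemize}
Let $R\subset S$ be the subgroup generated by differences of birational Calabi--Yau varieties. It is an ideal of $S$ by Theorem~\ref{thmA}. It is killed by $\Ell$, since birational Calabi--Yau varieties are $K$-equivalent.

In \cite[\S3.3]{NRZ}, the map from $\MSL$ to hermitian $K$-theory is studied through the chain map that the Todd genus defines on $\W$. We treat the elliptic genus in the same way.

\subsection{Boundaries in the kernel}
Call a pair $(Y,Y')$ of smooth projective varieties \emph{admissible} if they are isomorphic outside subsets of codimension at least two and have globally generated anticanonical bundles. Let $N\subset\OU$ be the subgroup generated by the differences $[Y]-[Y']$ of admissible pairs.

\begin{lemma}\label{lem:N}
The group $N$ is an ideal killed by $\Ell$, and $\partial N\subset N\cap R$. For $n\geq2$ we have $s_n(N\cap\W_n)=s_n(N_n)$.
\end{lemma}

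\begin{proof}
Fano varieties with very ample anticanonical bundle generate $\OU$, so $N$ is an ideal. The two members of an admissible pair have the same space of anticanonical sections. On a common resolution, this space generates the pullbacks of both anticanonical bundles. Hence the pair is $K$-equivalent, and $Y,Y'$ have the same elliptic genus and the same Chern number $c_1^n$.

A general anticanonical section cuts out an admissible pair of Calabi--Yau varieties. This proves $\partial N\subset N\cap R$.

A general section of $\OO(1)\boxtimes\omega^{-1}$ cuts out smooth divisors $\widehat Y\subset\PP^1\times Y$ and $\widehat Y'\subset\PP^1\times Y'$, again isomorphic outside codimension two. Their anticanonical bundles are pulled back from $\OO_{\PP^1}(1)$. So they form an admissible pair, and their classes lie in $\W$. By adjunction, $s_n(\widehat Y)=s_n(Y)-(n+1)c_1^n[Y]$. Thus $s_n(\widehat Y)-s_n(\widehat Y')=s_n(Y)-s_n(Y')$.
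\end{proof}

The next lemma uses the classical flops of \cite{Tot}, placed in determinantal hypersurfaces so that the anticanonical bundles are globally generated.

\begin{lemma}\label{lem:gcd}
For $n\geq5$, the group $s_n(N_n)$ contains $m_nm_{n-1}$.
\end{lemma}

\begin{proof}
Let $3\leq j\leq n-2$. Choose $a_i\geq0$ with $a_1+a_2=n+1-j$ and $a_3+a_4=j$. On $\PP^{a_1}\times\dots\times\PP^{a_4}$, with hyperplane classes $e_i$, take a general map
\[\varphi\colon\OO(-e_1)\oplus\OO(-e_2)\to\OO(e_3)\oplus\OO(e_4).\]
Let $Y$ be the variety of lines killed by $\varphi$, and $Y'$ the variety of lines killed by its transpose. Both are smooth of dimension $n$. They map isomorphically to $\{\det\varphi=0\}$ away from the zero locus of $\varphi$, whose preimages have dimension at most $n-2$. Both anticanonical classes equal $\sum a_ie_i$. So $(Y,Y')$ is admissible.

The variety $Y$ is a complete intersection of classes $\xi+e_3$ and $\xi+e_4$ in $P\times\PP^{a_3}\times\PP^{a_4}$. Here $P=\PP(\OO(-e_1)\oplus\OO(-e_2))$ is taken over $\PP^{a_1}\times\PP^{a_2}$, and the top power of $\xi=c_1(\OO_P(1))$ has degree one. All three factors have dimension less than $n$. Therefore
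\[-s_n(Y)=\int(\xi+e_3)^{n+1}(\xi+e_4)+\int(\xi+e_4)^{n+1}(\xi+e_3).\]
This equals $\binom{n+1}{j}$, $\binom{n+1}{j-1}$ or $0$, according as $\min(a_3,a_4)$ is $0$, $1$ or larger. By symmetry, $-s_n(Y')$ equals $\binom{n+1}{j}$, $\binom{n+1}{j+1}$ or $0$, according as $\min(a_1,a_2)$ is $0$, $1$ or larger. The two lists share a value, so $s_n(N_n)$ contains the difference of any two values that occur.

For $n=5$ we get $20-15=5=m_5m_4$. For $n\geq6$ the value $0$ occurs for every $j$. Hence $s_n(N_n)$ contains $\binom{n+1}{i}$ for all $2\leq i\leq n-1$.

It is well known that the greatest common divisor of these numbers divides $m_nm_{n-1}$; here is the argument. Let $p\leq n+1$ be a prime, and let $p^l$ be its largest power not exceeding $n+1$. If $p^l\leq n-1$, then $\binom{n+1}{p^l}$ is prime to $p$. Otherwise $p$ divides $m_nm_{n-1}$. In that case $\binom{n+1}{i}$ has $p$-adic valuation one for $i=\max(2,p^{l-1})$, by Kummer's theorem. Primes larger than $n+1$ divide none of the numbers.
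\end{proof}

\begin{proposition}\label{prop:K}
Let $K$ be the kernel of $\Ell$ on $\W$. Then $K$ is a $*$-ideal and a subcomplex, $\partial K\subset R$, and $\W/K=\Z[x_1,x_3,x_4]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:N} and the formula for $*$, the group $N\cap\W$ is a $*$-ideal and a subcomplex contained in $K$. By Lemmas~\ref{lem:N} and~\ref{lem:gcd}, it contains elements $x_n'$ with $s_n(x_n')=m_nm_{n-1}$ for all $n\geq5$. These may replace $x_5,x_6,\dots$ as polynomial generators. So $\Z[x_1,x_3,x_4]$ surjects onto $\W/(N\cap\W)$, and hence onto $\W/K$.

On the other hand, $\W$ contains $S+[\PP^1]\cdot S$. So the ranks of $\W/K$ are bounded below by the coefficients of
\[\frac{1+t}{(1-t^2)(1-t^3)(1-t^4)}=\frac1{(1-t)(1-t^3)(1-t^4)}.\]
This is the Poincar\'e series of the torsion free ring $\Z[x_1,x_3,x_4]$. Hence both surjections are isomorphisms, and $K=N\cap\W$.
\end{proof}

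\subsection{Homology of the kernel}
It remains to reach the cycles of $K$ that are not boundaries. They are supplied by the pairs of Corollary~\ref{cor:pairs}. For $k\geq3$, put
\[z_k=[X_k^-(\CC)]-[X_k^+(\CC)]\in R_{4k}.\]

\begin{lemma}\label{lem:HK}
The map $H_*(K)\to H_*(\W)$ is injective. In degrees divisible by $4$, its image is the ideal of $H_{4*}(\W)$ generated by the $z_k$.
\end{lemma}

\begin{proof}
In $\W/K$, consider the cycles
\[b_2=x_1^{*2},\qquad b_3=x_3,\qquad b_8=x_4^{*2}-x_1*x_3*x_4.\]
The ring $\W/K$ is free over $\Z[b_2,b_3,b_8]$ with basis $1,x_1,x_4,x_1*x_4$, and
\[\partial x_1=2,\qquad\partial x_4=b_3,\qquad\partial(x_1*x_4)=2x_4-b_3x_1.\]
This is the Koszul complex of the regular sequence $2,b_3$. Hence $H_*(\W/K)=\FF_2[b_2,b_8]$. Both generators lift to cycles of $\W$ by \eqref{eq:cycles}. So $H_*(\W)\to H_*(\W/K)$ is surjective, and $H_*(K)$ is its kernel.

Rank and signature agree modulo $2$. By Corollary~\ref{cor:pairs} and Theorem~\ref{thm:Zol}, the class of $z_k$ in $H_{4*}(\W)=\FF_2[u_4,u_8,\dots]$ is therefore $u_{4k}$ modulo decomposables. Since $z_k\in K$, we obtain a surjection
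\[\FF_2[u_4,u_8]\cong H_{4*}(\W)/(z_3,z_4,\dots)\to H_{4*}(\W/K)=\FF_2[b_2^2,b_8].\]
The two sides have the same dimension in each degree, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We know that $R\subset S\cap K$. Conversely, let $\alpha\in S_n\cap K$.

If $4$ does not divide $n$, then $\alpha$ is a boundary in $\W$ by Theorem~\ref{thm:CF}(3). Lemma~\ref{lem:HK} gives $\alpha\in\partial K$, and $\partial K\subset R$ by Proposition~\ref{prop:K}.

If $4$ divides $n$, then Lemma~\ref{lem:HK} gives $\alpha=\sum_kz_k\beta_k+\partial\gamma$, with $\gamma\in K$ and $\beta_k\in Z_{n-4k}=S_{n-4k}$. As $R$ is an ideal of $S$, we conclude again that $\alpha\in R$.
\end{proof}

\end{document}
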